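\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BJ}{\mathsf{J}}

\begin{document}

\title{Effective one body Hamiltonian of two spinning black holes:\\
the 7PN spin-orbit coupling and logarithmic terms to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For comparable masses, the spin-orbit part of the effective-one-body (EOB)
Hamiltonian is known through the 5.5 post-Newtonian (PN) order, up to one
coefficient. We derive three sets of terms beyond that order, each exact in the
symmetric mass ratio $\nu$. The first is the complete 7PN term of both
gyro-gravitomagnetic ratios, for bound orbits and generic spin directions. It is
determined to all orders in the radial momentum $p_r$ and written out through
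$p_r^8$. It requires a mass--angular-momentum tail that is absent from the
tail-of-tail action used for nonspinning binaries. The second is the set of
leading logarithms to all PN orders, which we sum in closed form for circular
orbits. The third is the logarithmic terms of circular orbits at 6.5PN and
7.5PN, including their $\nu^2$ and $\nu^3$ parts. The terms linear in $\nu$ are
compared with self-force results.
\end{abstract}
\maketitle

\section{Introduction}

Measuring the spins of coalescing black holes requires waveform models with an
accurate spin-orbit interaction. In the effective-one-body (EOB)
approach~\cite{BD99,Damour01} this interaction is described by two functions on
phase space, the gyro-gravitomagnetic ratios $g_S$ and $g_{S^*}$. They were
computed at next-to-leading order in Ref.~\cite{DJS08}, and at
next-to-next-to-leading order (3.5PN) by Nagar~\cite{Nagar} and by Barausse and
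Buonanno~\cite{BB11}. The 4.5PN terms followed in Ref.~\cite{Antonelli} (see
also~\cite{N3LO}). Khalil~\cite{Khalil} then obtained the 5.5PN terms, where
tails first appear, up to one coefficient of order $\nu^2$.

To our knowledge, two kinds of spin-orbit information exist beyond 5.5PN.
Post-Minkowskian calculations describe scattering through $G^4$~\cite{4PM}.
Self-force calculations describe bound orbits to high PN order, but only at
first order in the mass ratio~\cite{BD14,BDG15,BDG18,Munna}. More is known
without spin. There the tail-of-tail action gives half-integer PN terms for any
mass ratio~\cite{DJS15,BDG20,BDG25,Pratten}, and the leading logarithms of the
binding energy have been resummed~\cite{BFLS}.

This paper carries those methods over to the spin-orbit sector. We use the
Delaunay matching of Refs.~\cite{DJS15,Khalil}, the renormalization-group idea of
Refs.~\cite{GR,BFLS}, and the anomalous dimension of Ref.~\cite{Ivanov}. For any
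mass ratio we obtain
\begin{enumerate}
\item the complete 7PN terms of $g_S$ and $g_{S^*}$,
Eqs.~\eqref{gS7}--\eqref{gSs7};
\item their leading logarithms at all orders, Eqs.~\eqref{master} and
\eqref{LLS}--\eqref{LLSs};
\item their 6.5PN and 7.5PN logarithms for circular orbits,
Eqs.~\eqref{tailS}--\eqref{tidSs}.
\end{enumerate}
We do not determine the missing 5.5PN coefficient, or the nonlogarithmic terms
at 6.5PN and 7.5PN. None of our results depends on them.

Section~\ref{sec:H} derives the hereditary Hamiltonian and its orbital average.
Section~\ref{sec:eff} converts it into gyro-gravitomagnetic ratios.
Section~\ref{sec:lim} treats circular orbits and the self-force limit. The
Appendix lists the Fourier coefficients that are needed.

We set $G=c=M=m_1+m_2=1$, so that $\nu=m_1m_2$, and restore $c$ only to count
orders. As in~\cite{Nagar}, $\mathbf S=\mathbf S_1+\mathbf S_2$ and
$\mathbf S^*=(m_2/m_1)\mathbf S_1+(m_1/m_2)\mathbf S_2$. Their components along
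the orbital angular momentum $\nu\mathbf L$ are $S$ and $S^*$. We work at linear
order in the spins. With $u=1/r$, the real and effective Hamiltonians are
\be
h=\sqrt{1+2\nu(\hat H_{\rm eff}-1)},\qquad
\hat H_{\rm eff}=\hat H_{\rm orb}+Lu^3\sigma,\qquad
\sigma=g_SS+g_{S^*}S^* .
\ee
We use the gauge of Refs.~\cite{DJS08,Nagar}, in which $g_S$ and $g_{S^*}$ depend
only on $u$ and $p_r$. The leading value of $\sigma$ is
$\sigma_0=2S+\frac32S^*$. A term $u^{n-j}p_r^{2j}$ in $\sigma$ is of
$(n+\frac32)$PN order. It carries $c^{-2n-2}$ when the spins are counted as
$O(c^0)$.

\section{Hereditary Hamiltonian in harmonic coordinates}
\label{sec:H}

\subsection{Power counting}
\label{sec:count}

We use the standard description of the wave zone, in which the binary is a
point source with mass $\M$, angular momentum $\mathbf J$, and time-dependent
mass and current moments $I_{ij},J_{ij},I_{ijk},\dots$~\cite{GR}. Give a mass
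moment of rank $\ell$ the weight $\ell$, and a current moment the weight
$\ell+1$. By dimensional analysis, a wave-zone diagram with $k$ source insertions
of total weight $d$ contributes to the Hamiltonian at order
\be
G^{k-1}c^{5-3k-d}.
\label{count}
\ee
Parity makes $d$ even. At least two insertions must depend on time, so $d\ge4$.
Spins enter the current moments, including $\mathbf J$, at order $c^0$. They
enter the mass moments and the equations of motion at order $c^{-2}$ or higher.

The 7PN spin-orbit terms are of order $c^{-13}$. A term that is local in time and
odd in $1/c$ is odd under time reversal, and is therefore dissipative. The
conservative terms thus come from wave-zone diagrams with $k$ even. The case
$k=2$ is ordinary radiation reaction, and $k\ge6$ starts at $c^{-17}$. For $k=4$,
rotational invariance leaves
\be
d=4:\ \M^2I_{ij}^2;\qquad
d=6:\ \M^2J_{ij}^2,\quad \M JI_{ij}^2,\quad \M^2I_{ijk}^2,\quad \M I_{ij}^3 .
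\label{list}
\ee
The $d=6$ diagrams are already of order $c^{-13}$, so they contain the spins
only if they contain a current moment. This excludes the last two. The cross
term between radiation reaction ($c^{-5}$) and the tail ($c^{-8}$) is spin
independent at this order too. Hence {\it the first three diagrams in
Eq.~\eqref{list} give the whole 7PN spin-orbit coupling, for any mass ratio.}

The same counting identifies the leading logarithms. In three space dimensions
each logarithmic ultraviolet divergence costs two loops, and a diagram has $k-1$
loops. It therefore carries at most $\lfloor(k-1)/2\rfloor$ logarithms. For even
$k$ the coefficient of the highest one is local and odd in $1/c$, hence
dissipative. A conservative term with $\ln^{n+1}u$ and an even power of $1/c$
thus needs $k\ge2n+3$. One with $\ln^nu$ and an odd power needs $k\ge2n+4$. By
Eq.~\eqref{count}, the earliest such terms in $\sigma$ are
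\be
u^{4+3n-j}p_r^{2j}\ln^{n+1}u,\qquad u^{11/2+3n-j}p_r^{2j}\ln^nu ,
\qquad n=0,1,2,\dots
\label{towers}
\ee
We call these the leading logarithms. They come from the same three diagrams,
with any number of insertions of $\M$. The running of the tidal couplings of the
bodies also produces logarithms (Sec.~\ref{sec:sub}). It starts at $u^5\ln u$,
and each further logarithm again costs $u^3$, so it does not affect
Eq.~\eqref{towers}.

\subsection{The conservative kernel}

The diagrams just selected are bilinear in the time-dependent moments. Decompose
these moments into modes of frequency $\omega$ and azimuthal number $m$ about
$\mathbf J$. Let $\F_\alpha$ be the share of mode $\alpha$ in the averaged flux
$\langle\frac15\dddot I_{ij}^{\,2}+\frac{16}{45}\dddot J_{ij}^{\,2}\rangle$.
Write the retarded self-energy of the mode as $\omega^5K_m(\omega)$, normalized
so that $K_m=i$ in flat space. Its imaginary and real parts give the radiated
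power and the averaged Hamiltonian:
\be
\F_{\rm rad}=\sum_\alpha\F_\alpha\,{\rm Im}K,\qquad
\langle\delta H\rangle=-\sum_\alpha\F_\alpha\frac{{\rm Re}K}{2\omega}.
\ee
We take from the literature the tail factor of the flux and its
renormalization-group improvement~\cite{GR,Ivanov},
\be
{\rm Im}K=\left(1+2\pi\M|\omega|\right)|\omega r|^{2\gamma},\qquad
\gamma=\beta\M^2\omega^2+\frac23\,m\M J\omega^3,\qquad
\beta=-\frac{214}{105}.
\label{ImK}
\ee
Corrections with fewer logarithms at a given order are omitted. The anomalous
dimension $\gamma$ is the same for both quadrupoles and, at this order, for any
source. It equals the shift of the renormalized angular momentum of Kerr
perturbation theory~\cite{Ivanov}.\footnote{With $\epsilon=2\M\omega$ and
$\chi=J/\M^2$, the $\ell=2$ recurrence of Ref.~\cite{MST} reduces at this order
to $5(1+\frac19m\chi\epsilon)\gamma=-\frac83\epsilon^2+\frac16m\chi\epsilon^3
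+\frac5{42}\epsilon^2(1-\frac5{18}m\chi\epsilon)$. Hence
$\gamma=-\frac{107}{210}\epsilon^2+\frac1{12}m\chi\epsilon^3$.} The angular
momentum also mixes moments of adjacent rank~\cite{Mixing}, but those diagrams
have $d\ge8$.

Causality now fixes the nonlocal part of ${\rm Re}K$. At each order in $G$, the
retarded kernel is a polynomial in $\omega$ and in
$\ln(-i\omega r)=\ln|\omega r|-\frac{i\pi}2{\rm sgn}\,\omega$. Reality requires
$\overline{K_m(\omega)}=-K_{-m}(-\omega)$. Therefore
\be
K=\sum_n(iP_n+Q_n)\ln^n(-i\omega r),
\ee
where the real polynomials $P_n$ and $Q_n$ are respectively even and odd under
$(\omega,m)\to(-\omega,-m)$. Work downward from the highest logarithm in
${\rm Im}K$. The terms without ${\rm sgn}\,\omega$ determine every $P_n$, and the
terms with it determine every $Q_n$ with $n\ge1$. Only $Q_0$ remains free. It is
local, has no logarithm, and is even in $1/c$, so we do not need it. To the
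accuracy of Eq.~\eqref{ImK} the solution is
\be
K=i(-i\omega r)^{2\gamma}-2\M\omega\,\frac{(-i\omega r)^{2\gamma}-1}{\gamma},
\ee
as one verifies by taking the imaginary part. Since $\omega^2r^2$ is of order
$u$, the real part gives
\be
\langle\delta H\rangle=\sum_\alpha\F_\alpha
\left[\M\frac{u^\gamma-1}{\gamma}-\frac{\pi\gamma}{2|\omega|}u^\gamma\right].
\label{dH}
\ee
The first term starts with the familiar tail logarithm $\M\F\ln u$. The second
starts with
\be
\sum_\alpha\F_\alpha\left[\frac{107\pi}{105}\M^2|\omega|
-\frac\pi3\M J\,m\,\omega|\omega|\right].
\label{tt}
\ee
The $\M^2$ part is the tail-of-tail Hamiltonian of Refs.~\cite{DJS15,BDG25}. The
$\M J$ part is the additional interaction. In the time domain it reads
\be
H_{\M J}=\frac{2G^3\M}{15c^{13}}\,\epsilon_{iab}J_i\,I^{(3)}_{ac}(t)\;
{\rm P}\!\!\int_{-\infty}^{\infty}\frac{dt'}{t'-t}\,I^{(5)}_{bc}(t').
\label{HMJ}
\ee

At the order of Eq.~\eqref{towers} we may set $\M=1$ and keep only the spin part
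$S$ of $J$. Expanding Eq.~\eqref{dH} in $\gamma$ then gives a sum of terms
\be
\langle\delta H\rangle_s=\kappa_s\sum_\alpha\F_\alpha|\omega|^s
\left(1-\frac{35}{107}\,q_s\,m\omega S\right),\qquad s=0,1,2,\dots,
\label{Hs}
\ee
where
\be
\kappa_{2n}=\frac{\beta^n\ln^{n+1}u}{(n+1)!},\quad q_{2n}=n;\qquad
\kappa_{2n+1}=-\frac\pi2\frac{\beta^{n+1}\ln^nu}{n!},\quad q_{2n+1}=n+1 .
\ee
The 7PN coupling is the term $s=1$.

\subsection{Average along an eccentric orbit}

The spinless orbit is symmetric under reflection in its plane. At linear order
the Hamiltonian therefore involves only the spin components along $\mathbf L$.
It suffices to consider aligned spins, and the result holds for any spin
directions.

With Newton--Wigner spin variables, the harmonic and EOB Hamiltonians both reduce
at the order needed to
\be
\frac{p_r^2}2+\frac{L^2}{2r^2}-\frac1r+\frac{\sigma_0L}{r^3}.
\ee
The shift $r=\rho+\sigma_0/L$ turns this into a Kepler Hamiltonian for $\rho$,
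with $L^2$ replaced by $L^2+2\sigma_0/L$. Let $a$, $e$, $l$ and $f$ be the
semimajor axis, eccentricity, mean anomaly and true anomaly of that Kepler
motion. Set $\eta=\sqrt{1-e^2}$, so that $L=\sqrt a\,\eta+O(\sigma_0)$. The
angular equation is $\dot\phi=L/\rho^2-\sigma_0/\rho^3$. Using
$L^2/\rho^3=\ddot\rho+1/\rho^2$ in its last term, we integrate it to
\be
\phi=(1+\varpi)f-\frac{\sigma_0\dot\rho}{L^2},\qquad
\varpi=-\frac{2\sigma_0}{L^3}.
\ee
For $\zeta=re^{i\phi}$ it follows that
\begin{align}
\zeta^2&=e^{2i\varpi l}\rho^2e^{2if}
\left\{1+\varpi\left[2i(f-l)-1-e\exp(-if)\right]\right\}
\equiv a^2\sum_n(X_n+\varpi Y_n)e^{i(n+2\varpi)l},\label{XY}\\
r^2&=\rho^2-\varpi a\eta^2\rho\equiv a^2\sum_n(R_n+\varpi T_n)e^{inl},
\qquad \rho e^{if}\equiv a\sum_nW_ne^{inl}.
\end{align}
These Fourier coefficients are real functions of $e$, given in the Appendix.

The quadrupoles are, from Eq.~(2.10) of~\cite{Khalil},
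\begin{align}
I_{ij}/\nu&=x^{\langle i}x^{j\rangle}
+\tfrac43v^{\langle i}(\mathbf S^*\times\mathbf x)^{j\rangle}
-\tfrac53x^{\langle i}(\mathbf S^*\times\mathbf v)^{j\rangle},\\
J_{ij}/\nu&=x^{\langle i}\left[(m_2-m_1)\mathbf L
+\tfrac32(\mathbf S_1/m_1-\mathbf S_2/m_2)\right]^{j\rangle}.
\end{align}
The $m=2$ part of $I_{ij}/\nu$ is $Z=\zeta^2-\frac i6S^*\,d\zeta^2/dt$. The $m=0$
part is $r^2$ plus a constant. Dropping a spinless 1PN term, the flux is
\be
\sum_\alpha\F_\alpha=\frac{\nu^2}{10}\left\langle|\dddot Z|^2
+\frac13\left(\frac{d^3r^2}{dt^3}\right)^2
-\frac{16}3L(S-S^*)|\dddot\zeta|^2\right\rangle .
\ee
The modes of $Z$ have frequencies $a^{-3/2}(n+2\varpi)$. With $N=5+\frac32s$,
Eq.~\eqref{Hs} becomes
\be
\langle\delta H\rangle_s=\frac{\kappa_s\nu^2}{10a^N}\left\{\mathcal A
+\frac1{a^{3/2}}\left[-\frac{4\sigma_0}{\eta^3}\mathcal B
+\left(\frac{S^*}3-\frac{70}{107}q_sS\right)\mathcal C
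-\frac{16}3\eta(S-S^*)\mathcal D\right]\right\},
\label{avg}
\ee
where
\begin{align}
\mathcal A&=\sum_{n\ne0}|n|^{6+s}\left(X_n^2+\tfrac13R_n^2\right),&
\mathcal B&=\sum_{n\ne0}|n|^{6+s}
\left(\frac{6+s}nX_n^2+X_nY_n+\tfrac13R_nT_n\right),\nonumber\\
\mathcal C&=\sum_{n\ne0}n|n|^{6+s}X_n^2,&
\mathcal D&=\sum_{n\ne0}|n|^{6+s}W_n^2 .
\label{sums}
\end{align}
No expansion in the eccentricity has been made so far.

\section{Effective Hamiltonian and gyro-gravitomagnetic ratios}
\label{sec:eff}

To first order, two perturbations are canonically equivalent when their orbital
averages agree as functions of the actions. This also applies to nonlocal
perturbations~\cite{DJS15}. At the present order
$\delta H=\nu\,\delta\hat H_{\rm eff}$, and we write
\be
\delta\hat H_{\rm eff}=\frac{\kappa_s\nu}{10}\sum_{j\ge0}
\left(\mathsf a_j+Lu^2\,\mathsf g_j\right)u^{N-j}p_r^{2j},
\label{ansatz}
\ee
with $\mathsf a_j$ spin independent and $\mathsf g_j$ linear in the spins. The
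variation of $\ln u$ along the orbit affects only lower powers of the logarithm.
The Kepler averages are
\begin{align}
\langle\rho^{j-p}\dot\rho^{2j}\rangle&=a^{-p}\eta^{3-2p}M_j(p-2),\\
M_j(p)&=e^{2j}\oint\frac{df}{2\pi}(1+e\cos f)^{p-j}\sin^{2j}f
=\sum_{i\ge0}\binom{p-j}{2i}\frac{(2i-1)!!\,(2j-1)!!}{(2i+2j)!!}e^{2i+2j}.
\end{align}
Along the orbit $p_r=\dot\rho$ and $u=1/\rho-\sigma_0/(L\rho^2)$, so the
$\mathsf a_j$ terms also contribute at linear order in spin. The average of the
sum in Eq.~\eqref{ansatz} is
\be
\frac{\eta^{3-2N}}{a^N}\sum_j\mathsf a_jM_j(N-2)
+\frac{\eta^{-2N}}{a^{N+3/2}}\sum_j
\left[\mathsf g_jM_j(N)-\sigma_0(N-j)\mathsf a_jM_j(N-1)\right].
\ee
To match this to Eq.~\eqref{avg}, we determine four sequences of numbers from
\begin{align}
\sum_j\mathsf a_jM_j(N-2)&=\eta^{2N-3}\mathcal A,&
\sum_j\mathsf b_jM_j(N)&=\sum_j(N-j)\mathsf a_jM_j(N-1)-4\eta^{2N-3}\mathcal B,
\nonumber\\
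\sum_j\mathsf c_jM_j(N)&=\eta^{2N}\mathcal C,&
\sum_j\mathsf d_jM_j(N)&=\eta^{2N+1}\mathcal D .
\label{tri}
\end{align}
Each $M_j$ starts with a nonzero multiple of $e^{2j}$. The systems are therefore
triangular and have unique solutions. Reading off $\mathsf g_j$ gives
\begin{subequations}
\label{master}
\begin{align}
\delta_sg_S&=\frac{\kappa_s\nu}{10}\sum_{j\ge0}
\left(2\mathsf b_j-\frac{70}{107}q_s\mathsf c_j-\frac{16}3\mathsf d_j\right)
u^{4+3s/2-j}p_r^{2j},\\
\delta_sg_{S^*}&=\frac{\kappa_s\nu}{10}\sum_{j\ge0}
\left(\frac32\mathsf b_j+\frac13\mathsf c_j+\frac{16}3\mathsf d_j\right)
u^{4+3s/2-j}p_r^{2j}.
\end{align}
\end{subequations}
This determines every coefficient in Eq.~\eqref{towers}. It also shows that each
of them is exactly linear in $\nu$.

For general $s$, put $t_2=2^{6+s}$ and $t_3=3^{6+s}$. Through $O(e^2)$,
\begin{align}
\mathcal A&=t_2+\left(\tfrac{29}3-5t_2+t_3\right)e^2,&
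\mathcal B&=\left(2+\tfrac s2\right)t_2+\left[\tfrac{161}3+9s
-\left(18+\tfrac52s\right)t_2+\left(3+\tfrac s3\right)t_3\right]e^2,\nonumber\\
\mathcal C&=2t_2+(9-10t_2+3t_3)e^2,&
\mathcal D&=1+\left(\tfrac14t_2-1\right)e^2 .
\end{align}
Equations~\eqref{tri} then give all leading logarithms through $p_r^2$:
\begin{align}
\mathsf b_0&=-\left(3+\tfrac s2\right)t_2,&
\mathsf b_1&=-352-43s+\left(180+\tfrac{123}2s+\tfrac{93}8s^2
+\tfrac9{16}s^3\right)t_2-\left(16-\tfrac s3\right)t_3,\nonumber\\
\mathsf c_0&=2t_2,&\mathsf c_1&=18-(N^2+3N+20)t_2+6t_3,\nonumber\\
\mathsf d_0&=1,&\mathsf d_1&=\tfrac12(t_2-N^2-3N-6).
\label{gens}
\end{align}

For $s=1$ we go to $O(e^8)$. The series in the Appendix give
\begin{align}
\eta^{10}\mathcal A&=128+\tfrac{2750}3e^2+\tfrac{3935}6e^4
+\tfrac{10007}{288}e^6+\tfrac{2321}{6912}e^8,\nonumber\\
\eta^{10}\mathcal B&=320+\tfrac{9386}3e^2+\tfrac{45409}{12}e^4
+\tfrac{5699}8e^6+\tfrac{159721}{13824}e^8,\nonumber\\
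\eta^{13}\mathcal C&=256+3626e^2+\tfrac{13777}2e^4
+\tfrac{670919}{288}e^6+\tfrac{168035}{2304}e^8,\nonumber\\
\eta^{14}\mathcal D&=1+24e^2+\tfrac{2041}{32}e^4
+\tfrac{7991}{288}e^6+\tfrac{8967}{8192}e^8 .
\end{align}
The solution of Eqs.~\eqref{tri} is
\be
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
j&0&1&2&3&4\\ \hline
\mathsf a_j&128&\frac{2476}3&\frac{4145}{18}&-\frac{25453}{1440}&\frac{56023}{24192}\\
\mathsf b_j&-448&-2186&-\frac{13547}{36}&-\frac{331}{2880}&-\frac{256501}{11520}\\
\mathsf c_j&256&2676&\frac{7949}6&-\frac{305353}{1440}&\frac{9449}{256}\\
\mathsf d_j&1&\frac{241}8&\frac{8585}{384}&-\frac{171503}{46080}&\frac{966823}{1474560}
\end{array}
\label{table}
\ee
Inserting this in Eqs.~\eqref{master}, with $\kappa_1=107\pi/105$ and $q_1=1$,
we reach our main result:
\begin{align}
g_S^{\rm 7PN}=\pi\nu\Big[&-\frac{171544}{1575}u^{11/2}
-\frac{1008473}{1575}u^{9/2}p_r^2-\frac{13393871}{75600}u^{7/2}p_r^4\nonumber\\
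&+\frac{146386579}{9072000}u^{5/2}p_r^6
-\frac{2135183597}{290304000}u^{3/2}p_r^8+O(p_r^{10})\Big],\label{gS7}\\
g_{S^*}^{\rm 7PN}=\pi\nu\Big[&-\frac{93304}{1575}u^{11/2}
-\frac{714653}{3150}u^{9/2}p_r^2-\frac{1391}{3780}u^{7/2}p_r^4\nonumber\\
&-\frac{167711479}{18144000}u^{5/2}p_r^6
-\frac{520616311}{290304000}u^{3/2}p_r^8+O(p_r^{10})\Big].\label{gSs7}
\end{align}
By Sec.~\ref{sec:count} there is no local term to add at this order, and there
are no higher powers of $\nu$.

\section{Circular orbits, limits and checks}
\label{sec:lim}

\subsection{Circular orbits: binding energy and resummed logarithms}

Let $\Omega$ be the orbital frequency and $x=\Omega^{2/3}$. For $e=0$ the
quadrupoles above give the $|m|=2$ and $|m|=1$ fluxes
\be
\F_2=\tfrac{32}5\nu^2x^5\left[1-\tfrac43(2S+S^*)x^{3/2}\right],\qquad
\F_1=-\tfrac8{15}\nu^2(S-S^*)x^{13/2}.
\ee
The spin part of Eq.~\eqref{tt} is then
$-\pi\nu^2x^8\left(\frac{16504}{315}S+\frac{26536}{1575}S^*\right)$. This is the
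change of the Legendre transform $h-\nu L\Omega$ at fixed $\Omega$. Applying
$1-\Omega\,\partial_\Omega$ gives the gauge-invariant 7PN term of the energy,
\be
E^{\rm so}_{\rm 7PN}(x)=\pi\nu^2x^8
\left(\frac{214552}{945}S+\frac{344968}{4725}S^*\right).
\ee

From Eqs.~\eqref{master} and \eqref{gens}, the circular ratios for any $s$ are
\begin{align}
\delta_sg_S&=-\tfrac{32}5\nu\kappa_su^{4+3s/2}
\left[2^s\left(6+s+\tfrac{140}{107}q_s\right)+\tfrac1{12}\right],\nonumber\\
\delta_sg_{S^*}&=-\tfrac{32}5\nu\kappa_su^{4+3s/2}
\left[2^s\left(\tfrac{23}6+\tfrac34s\right)-\tfrac1{12}\right].
\end{align}
The sums over even and odd $s$ are exponential series. With
$\tau=\beta u^3\ln u$ and $\mathcal E(\tau)=(e^\tau-1)/\tau$, they give
\begin{align}
g_S^{\rm LL}={}&-\frac{32}5\nu u^4\ln u\left[\frac{354}{107}e^{4\tau}
+\frac{288}{107}\mathcal E(4\tau)+\frac{\mathcal E(\tau)}{12}\right]
-\frac{3424\pi}{525}\nu u^{11/2}
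\left[\frac{1778+2832\tau}{107}e^{4\tau}+\frac{e^\tau}{12}\right],\label{LLS}\\
g_{S^*}^{\rm LL}={}&-\frac{32}5\nu u^4\ln u\left[\frac32e^{4\tau}
+\frac73\mathcal E(4\tau)-\frac{\mathcal E(\tau)}{12}\right]
-\frac{3424\pi}{525}\nu u^{11/2}
\left[\left(\frac{55}6+12\tau\right)e^{4\tau}-\frac{e^\tau}{12}\right].
\label{LLSs}
\end{align}

\subsection{Circular orbits: the 6.5PN and 7.5PN logarithms}
\label{sec:sub}

These terms are of order $c^{-12}$ and $c^{-14}$. By Eq.~\eqref{count}, diagrams
with $k=5$ depend on spin only from $c^{-16}$ on, so only $k=3$ matters. Among
the $k=3$ diagrams only the mass tails carry
logarithms~\cite{BD92,BFLS,Almeida}. Summed over all multipoles they give
$h\F\ln u$, where $\F$ is the flux without its tail
terms~\cite{DJS15,BFLS,CKP}.

There is also a tidal logarithm. For a black hole, the coupling linear in spin
that runs at these orders is
$\epsilon_{ijk}S_{a}^i(E_{jl}\dot E_{kl}+B_{jl}\dot B_{kl})$, where $E_{ij}$ and
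$B_{ij}$ are the tidal fields~\cite{SZI}. The same combination gives the
absorbed power $\dot m_a$ at linear order in spin~\cite{Horizon}. By dimensional
analysis we can therefore write
\be
\delta H=\Big(h\F+\lambda\sum_am_a\dot m_a\Big)\ln u ,
\label{Hlog}
\ee
with a pure number $\lambda$ that does not depend on the companion. We find
$\lambda=2$ in Sec.~\ref{sec:sf} from a single self-force coefficient.

The fluxes are known~\cite{BMB,CPY,Horizon}. In our variables,
\begin{align}
\F&=\tfrac{32}5\nu^2x^5\left[1+f_1x+f_2x^2
+x^{3/2}(\varphi_0+\varphi_1x+\varphi_2x^2)\right],\\
\dot m_a&=-\tfrac85\nu^2m_aS_ax^{15/2}\left[1+\tfrac12(3+5m_a^2)x\right],
\end{align}
where
\begin{align}
f_1&=-\tfrac{1247}{336}-\tfrac{35}{12}\nu,\qquad
f_2=-\tfrac{44711}{9072}+\tfrac{9271}{504}\nu+\tfrac{65}{18}\nu^2,\nonumber\\
\varphi_0&=-\tfrac{11}4S-\tfrac54S^*,\qquad
\varphi_1=\left(-\tfrac{59}{16}+\tfrac{701}{36}\nu\right)S
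+\left(-\tfrac{13}{16}+\tfrac{43}4\nu\right)S^*,\nonumber\\
\varphi_2&=\left(\tfrac{162035}{3888}+\tfrac{971}{54}\nu
-\tfrac{6737}{108}\nu^2\right)S
+\left(\tfrac{9535}{336}+\tfrac{1849}{126}\nu-\tfrac{1501}{36}\nu^2\right)S^* .
\end{align}
For the unperturbed dynamics we need $\hat H_{\rm orb}=\sqrt{A(1+L^2u^2)}$ with
$A=1-2u+2\nu u^3$. We also need $\sigma=\sigma_0+\sigma_1u+\sigma_2u^2$, which is
the circular result of Ref.~\cite{Nagar}:
\be
\sigma_1=-\tfrac58\nu S-\left(\tfrac98+\tfrac34\nu\right)S^*,\qquad
\sigma_2=-\left(\tfrac{51}4\nu+\tfrac18\nu^2\right)S
-\left(\tfrac{27}{16}+\tfrac{39}4\nu+\tfrac3{16}\nu^2\right)S^* .
\ee

Define $V$ and $z$ by $L=V/(uz)$ and $z^2=A-V^2$. The conditions
$\partial_u\hat H_{\rm eff}=0$ and $h\Omega=\partial_L\hat H_{\rm eff}$ become
\be
V^2+V(u^3\sigma)'+\tfrac12uA'=0,\qquad h\Omega=uV+u^3\sigma ,
\label{circ}
\ee
and $\hat H_{\rm eff}=(A+u^2V\sigma)/z$. Varying the EOB Hamiltonian at fixed $L$
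gives the matching condition
\be
\tfrac12\delta A(u)+u^2V\,\delta\sigma(u)=zh\,\delta H/\nu .
\label{match}
\ee
Since $\delta A$ is spin independent, $\delta\sigma$ follows from the part of the
right-hand side that is linear in spin at fixed $u$.

Without spin, Eqs.~\eqref{circ} give, through relative order $u^2$,
\begin{align}
V&=u^{1/2}\left(1-\tfrac32\nu u^2\right),& z&=1-\tfrac32u-\tfrac98u^2,\nonumber\\
h^2&=1-\nu u+\tfrac34\nu u^2,&
x&=u\left[1+\tfrac\nu3u+\left(\tfrac29\nu^2-\tfrac54\nu\right)u^2\right].
\end{align}
The spins shift $V$ by $\Delta V=-\frac12(u^3\sigma)'$. Hence
\begin{align}
u^{-3/2}\Delta\ln(zh^2)&=\left(\tfrac32-\nu\right)\sigma_0u
+\left[\left(\tfrac92-\tfrac92\nu-\nu^2\right)\sigma_0
+2(1-\nu)\sigma_1\right]u^2,\nonumber\\
u^{-3/2}\Delta\ln\Omega&=-\tfrac12\sigma_0
+\left(\tfrac\nu2\sigma_0-\sigma_1\right)u
+\left[\tfrac12\nu(3+\nu)\sigma_0+\nu\sigma_1-\tfrac32\sigma_2\right]u^2 .
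\end{align}
For the first term of Eq.~\eqref{Hlog}, Eq.~\eqref{match} now yields
\be
\delta\sigma^{\rm tail}=\tfrac{32}5\nu u^4\ln u
\left[1+\left(\tfrac23\nu-\tfrac32\right)u
+\left(\tfrac59\nu^2-5\nu-\tfrac98\right)u^2\right](k_0+k_1u+k_2u^2),
\ee
with
\begin{align}
k_0={}&-\tfrac53\sigma_0+\varphi_0,\qquad
k_1=\left(\tfrac32+\tfrac23\nu-2f_1\right)\sigma_0-\tfrac{10}3\sigma_1
+\varphi_1+\tfrac\nu2\varphi_0,\nonumber\\
k_2={}&\left[\tfrac92+\tfrac\nu2+\tfrac23\nu^2
+\left(\tfrac32+\tfrac\nu3\right)f_1-\tfrac73f_2\right]\sigma_0
+\left(2+\tfrac43\nu-4f_1\right)\sigma_1-5\sigma_2\nonumber\\
&+\varphi_2+\tfrac56\nu\varphi_1+\tfrac38\nu(\nu-5)\varphi_0 .
\end{align}
Collecting the coefficients of $S$ and $S^*$, we find
\begin{align}
g_S^{\rm tail}&=\nu\ln u\left[-\frac{584}{15}u^4
+\left(\frac{15646}{105}+\frac{932}5\nu\right)u^5
+\left(\frac{873604}{2835}-\frac{13183}{63}\nu
-\frac{1709}5\nu^2\right)u^6\right],\label{tailS}\\
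g_{S^*}^{\rm tail}&=\nu\ln u\left[-24u^4
+\left(\frac{4916}{35}+\frac{636}5\nu\right)u^5
+\left(\frac{480829}{5670}-\frac{10987}{45}\nu
-\frac{1353}5\nu^2\right)u^6\right].\label{tailSs}
\end{align}

For the second term of Eq.~\eqref{Hlog}, the same matching gives
\be
\delta\sigma^{\rm tid}=-\tfrac85\lambda\nu u^5\ln u
\sum_am_a^2S_a\left[1+\left(2\nu+\tfrac52m_a^2\right)u\right].
\label{sigtid}
\ee
The identity $m_a^2=m_a-\nu$ implies $\sum_am_a^2S_a=(1-2\nu)S-\nu S^*$ and
$\sum_am_a^4S_a=(1-4\nu+3\nu^2)S-\nu(1-2\nu)S^*$. With $\lambda=2$,
\begin{align}
g_S^{\rm tid}&=\nu\ln u\left[\left(-\frac{16}5+\frac{32}5\nu\right)u^5
+\left(-8+\frac{128}5\nu-\frac{56}5\nu^2\right)u^6\right],\label{tidS}\\
g_{S^*}^{\rm tid}&=\nu\ln u\left[\frac{16}5\nu\,u^5
+\left(8\nu-\frac{48}5\nu^2\right)u^6\right].\label{tidSs}
\end{align}
For two black holes, the logarithmic part of each circular ratio through 7.5PN
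is $g^{\rm tail}+g^{\rm tid}$.

\subsection{The extreme-mass-ratio limit}
\label{sec:sf}

Equation~(4.3) of Ref.~\cite{BDG15}, multiplied by $-\frac58u$, gives the
$O(\nu)$ part of the circular $g_S$ from black-hole perturbation theory. It
contains $-\frac{171544}{1575}\pi u^{11/2}$ and $\frac{10952}{45}u^7\ln^2u$, in
agreement with Eqs.~\eqref{gS7} and \eqref{LLS}. Both numbers test the $\M J$
interaction, which supplies $-\frac{256}{15}\pi$ of the first and
$\frac{512}{15}$ of the second.

The tail logarithm always occurs in the combination $\ln u+2\gamma_{\rm E}$,
where $\gamma_{\rm E}$ is Euler's constant. The tidal logarithm comes without
$\gamma_{\rm E}$. Half the coefficients of $\gamma_{\rm E}u^5$ and
$\gamma_{\rm E}u^6$ in the same series are $\frac{15646}{105}$ and
$\frac{873604}{2835}$, as in Eq.~\eqref{tailS}. The full coefficients of $\ln u$
are $\frac{3062}{21}$ and $\frac{850924}{2835}$, which leaves $-\frac{16}5$ and
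$-8$ for the tidal term. In Eq.~\eqref{sigtid} the first value fixes
$\lambda=2$. The second is then an independent check.

For $g_{S^*}$, the $O(\nu)$ series of Ref.~\cite{BDG18} contain
\be
-\tfrac{93304}{1575}\pi u^{11/2},\quad
-\tfrac{714653}{3150}\pi u^{9/2}p_r^2,\quad
\tfrac{14552}{105}u^7\ln^2u,\quad
\tfrac{40232}{35}u^6p_r^2\ln^2u .
\ee
All four follow from Eqs.~\eqref{master} and \eqref{gens} with $s=1,2$. The
subleading logarithms require a change of gauge, because Ref.~\cite{BDG18}
writes the test-spin term as a function of $L$:
\be
\frac{2}{\mathcal R\,[1+(1-2u)^{-1/2}]}+\frac1{1+\mathcal R},\qquad
\mathcal R^2=1+L^2u^2=\frac{A}{A+uA'/2}.
\ee
The spinless part of Eq.~\eqref{match} gives
$\delta A=\nu\ln u\,(\frac{64}5u^5-\frac{7004}{105}u^6)$ at $O(\nu)$. Through
$\mathcal R$, this adds $\nu\ln u\,(20u^5-\frac{1023}{14}u^6)$ to $g_{S^*}$. The
published coefficients $\frac{4216}{35}$ and $\frac{447572}{2835}$ then become
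$\frac{4916}{35}$ and $\frac{480829}{5670}$, as in
Eq.~\eqref{tailSs}.\footnote{Equation~\eqref{LLSs} predicts a term
$\pi u^{17/2}\ln u$ that is absent from the circular series printed
in~\cite{BDG18}. The $u^8\ln^2u$ coefficient printed there, $13696/105$, is
exactly what the change of gauge alone produces. This suggests that the printed
series is complete only through $u^{15/2}$.}

The eccentric redshift series of Ref.~\cite{Munna} should encode the $p_r$ terms
of Eq.~\eqref{gS7} at $O(\nu)$. We have not carried out that comparison.

\subsection{Comparable-mass checks}

The numbers $\frac{107\pi}{525}\mathsf a_j$ from Eq.~\eqref{table} are
\be
\tfrac{13696}{525}\pi,\quad\tfrac{264932}{1575}\pi,\quad\tfrac{88703}{1890}\pi,
\quad-\tfrac{2723471}{756000}\pi,\quad\tfrac{5994461}{12700800}\pi .
\ee
These are the nonspinning 5.5PN coefficients of the EOB potentials $A$, $\bar D$
and $Q$~\cite{DJS15,BDG20}. For $s=0$, Eqs.~\eqref{master} and \eqref{gens} give
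$-\nu\ln u\,(\frac{584}{15}u^4+104u^3p_r^2)$ in $g_S$ and
$-\nu\ln u\,(24u^4+\frac{256}5u^3p_r^2)$ in $g_{S^*}$. These are the 5.5PN
logarithms of Ref.~\cite{Khalil}.

The spin-dependent Fourier coefficients can be tested further. Replace
$|\omega|^s$ by the tail kernel $2(\ln|2\omega r|+\gamma_{\rm E})$, and use
$a_r=a+\sigma_0/L$ in place of $a$. The term proportional to $S$ then reproduces,
through $e^8$, the coefficients of $\gamma_{\rm E}$, $\ln2$, $\ln3$ and $\ln5$ in
the $\delta\chi_A$ part of Eq.~(2.19) of~\cite{Khalil}.

\section{Conclusions}

We have determined the 7PN term of the EOB gyro-gravitomagnetic ratios for bound
orbits, any mass ratio and any spin directions, together with the leading
logarithms at all orders. These terms are exactly linear in $\nu$, so the few
coefficients previously known from self-force theory hold unchanged for
comparable masses. For circular orbits we have also found the 6.5PN and 7.5PN
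logarithms. Their six coefficients of order $\nu^2$ and $\nu^3$ are predictions
for second- and third-order self-force calculations.

The interaction~\eqref{HMJ} also acts without spin, through the orbital part of
$\mathbf J$. It contributes $-\frac{512}{15}\pi\nu^2u^{15/2}$ to $A$, a term that
the action of Ref.~\cite{BDG25} does not contain. The diagram $\M I_{ij}^3$ of
Eq.~\eqref{list} enters at the same order, and we have not computed it.
Trilinear diagrams of this kind are also needed to extend
Eqs.~\eqref{gS7}--\eqref{gSs7} to 8PN.

\appendix
\section{Fourier coefficients}

Let $\xi$ be the eccentric anomaly and $\alpha_\pm=(1\pm\eta)/2$. Then
$\rho e^{if}/a=\alpha_+\exp(i\xi)+\alpha_-\exp(-i\xi)-e$. Integrating by parts,
and writing $\BJ_k$ for the Bessel function $J_k(ne)$, we have for $n\neq0$
\begin{align}
X_n&=\tfrac2n\left(\alpha_+^2\BJ_{n-2}-e\alpha_+\BJ_{n-1}
+e\alpha_-\BJ_{n+1}-\alpha_-^2\BJ_{n+2}\right),\nonumber\\
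W_n&=\tfrac1n\left(\alpha_+\BJ_{n-1}-\alpha_-\BJ_{n+1}\right),\qquad
R_n=-\tfrac2{n^2}\BJ_n,\qquad T_n=-\tfrac12\eta^2e\,\frac{dR_n}{de},
\end{align}
while $X_0=\frac52e^2$. Write $f-l=\sum_{p\ge1}\theta_p\sin pl$.
Equation~\eqref{XY} gives
\be
Y_n=\sum_{p\ge1}\theta_p(X_{n-p}-X_{n+p})-X_n-eW_n
+\frac{e^2}n\left[\alpha_+\BJ_{n-2}-\frac e2(\BJ_{n-1}-\BJ_{n+1})
-\alpha_-\BJ_{n+2}\right].
\ee
With $y=e^2$, the classical expansion of $f-l$ is
\begin{align}
\theta_1&=e\left(2-\tfrac14y+\tfrac5{96}y^2+\tfrac{107}{4608}y^3\right),&
\theta_2&=\tfrac54y-\tfrac{11}{24}y^2+\tfrac{17}{192}y^3,\nonumber\\
\theta_3&=e^3\left(\tfrac{13}{12}-\tfrac{43}{64}y\right),&
\theta_4&=\tfrac{103}{96}y^2 .
\end{align}
Both $X_n$ and $Y_n$ are $O(e^{|n-2|})$. The sums~\eqref{sums} through $e^8$
therefore need only
\begin{align}
X_{-2}&=-\tfrac1{16}y^2,&Y_{-2}&=-\tfrac{15}{32}y^2,\nonumber\\
X_{-1}&=-e^3\left(\tfrac7{24}+\tfrac{47}{384}y\right),&
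Y_{-1}&=-e^3\left(\tfrac83+\tfrac{61}{128}y\right),\nonumber\\
X_1&=e\left(-3+\tfrac{13}8y+\tfrac5{192}y^2+\tfrac{227}{3072}y^3\right),&
Y_1&=e\left(\tfrac{55}8y-\tfrac{11}6y^2-\tfrac{299}{3072}y^3\right),\nonumber\\
X_2&=1-\tfrac52y+\tfrac{23}{16}y^2-\tfrac{65}{288}y^3+\tfrac{85}{2304}y^4,&
Y_2&=-1-\tfrac{11}2y+\tfrac{143}{16}y^2-\tfrac{283}{96}y^3
+\tfrac{1843}{4608}y^4,\nonumber\\
X_3&=e\left(1-\tfrac{19}8y+\tfrac{107}{64}y^2-\tfrac{479}{1024}y^3\right),&
Y_3&=e\left(1-\tfrac{17}2y+\tfrac{2197}{192}y^2-\tfrac{1321}{256}y^3\right),
\nonumber\\
X_4&=y-\tfrac52y^2+\tfrac{101}{48}y^3,&
Y_4&=\tfrac94y-\tfrac{45}4y^2+\tfrac{2935}{192}y^3,\nonumber\\
X_5&=e^3\left(\tfrac{25}{24}-\tfrac{1075}{384}y\right),&
Y_5&=e^3\left(\tfrac{79}{24}-\tfrac{465}{32}y\right),\nonumber\\
X_6&=\tfrac98y^2,&Y_6&=\tfrac{419}{96}y^2 .
\end{align}

\end{document}
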